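# A short proof of the embedding of laws by functions of time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Peskir proved that every law on the real line with no atom at zero can be embedded in Brownian motion, or in any recurrent diffusion, by stopping at an increasing upper boundary or a decreasing lower boundary. They also proved that the left-continuous boundaries are unique. We give a short elementary proof of this theorem in full generality. For a finitely supported law we take a maximal barrier that overfills no atom. For a general law, Fatou's lemma shows that a limit of such barriers embeds a measure dominating the target, and comparing total masses gives equality. No case distinctions on the support and no estimates on the boundaries are needed. Short proofs of minimality and optimality are included.

## 1. Introduction

Given a standard Brownian motion $B$ and a law $\mu$, the Skorokhod embedding problem asks for a stopping time $\tau$ with $B_\tau\sim\mu$ (see [15] and [9] for surveys). Root [16] solved it by the hitting time of a barrier in time and space. Rost [17] solved it by a filling scheme, which Chacon [4] identified under additional hypotheses with the hitting time of a reversed barrier. McConnell [13] obtained the boundaries of this set from a Stefan problem for a class of continuous laws. Cox and Peskir [5] proved existence and uniqueness of the boundaries assuming only that $\mu(\{0\})=0$. Later proofs of existence use viscosity solutions [8] or the monotonicity principle of optimal transport [2], both for integrable laws, or the regularity theory of an optimal stopping problem [7].

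The proof in [5] approximates $\mu$ by discrete laws, and most of its length goes into controlling the approximating boundaries. They may start from zero, and they may explode or jump to infinity. These possibilities are handled by tightness in the Lévy metric, by truncations, and by five successive constructions depending on the support of $\mu$.

In this paper we show that none of this control is needed. We take an arbitrary subsequential limit of the boundaries, however degenerate, and prove only that it embeds *at least* $\mu$ away from zero. Since $\mu$ already has mass one there, no path can be stopped at time zero or escape for ever. The discrete problem is solved by one maximisation, again followed by a count of total mass. For Brownian motion the proof uses no stochastic calculus, change of measure or potential theory.

The theorems below are those of [5], and our contribution is the proof. Several of its ingredients are borrowed. Approximation by discrete laws is the plan of both [16] and [5], and the extremal choice of the discrete barrier adapts Root's argument (see also [9]). Trapping limits of hitting times between a contact time and a crossing time is used for the inverse first-passage problem by Anulova [1] and by Klump and Savov [11]. The latter also recover the boundary from the support of the surviving process. Showing that a supremum has no atoms by splitting off an independent summand is a standard device. The uniqueness proof uses the union of two barriers, as in Loynes [12] and [5]. The optimality proof shortens the verification argument of [5], which comes from Cox and Wang [6].

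## 2. Existence

Monotonicity is meant in the weak sense, and $\inf\varnothing=\infty$. For a continuous process $X$ we write $T_x=\inf\{t\ge0\mid X_t=x\}$ and

$$
\tau_{b,c}=\inf\{t>0\mid X_t\ge b(t)\text{ or }X_t\le c(t)\}.
$$

We define $\sigma_{b,c}$ in the same way with strict inequalities, and we omit from the notation a boundary that is identically infinite. The statement $X_\tau\sim\mu$ includes the assertion that $\tau<\infty$ almost surely.

**Theorem 1 (Existence).** *Let $B$ be a standard Brownian motion started at $0$, and let $\mu$ be a probability measure on $\mathbb R$ with $\mu(\{0\})=0$. There are a left-continuous increasing function $b:(0,\infty)\to(0,+\infty]$ and a left-continuous decreasing function $c:(0,\infty)\to[-\infty,0)$, never both infinite at the same time, such that*

$$B_{\tau_{b,c}}\sim\mu.$$

*If $\operatorname{supp}(\mu)\subseteq\mathbb R_+$, then $c\equiv-\infty$, so that $b$ is finite and $B_{\tau_b}\sim\mu$. If $\operatorname{supp}(\mu)\subseteq\mathbb R_-$, then $b\equiv+\infty$, so that $c$ is finite and $B_{\tau_c}\sim\mu$.*

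**Proof.** Recall that for $x\neq0$ the time $T_x$ is positive and finite, and its law has no atoms.

**1. Finite support.** Suppose that $\mu$ has finite support $S$. Give each $x\in S$ a deadline $r_x\in[0,\infty]$, and set

$$
\theta_r=\inf\{T_x\mid x\in S,\ T_x\le r_x\},\qquad w_x(r)=\mathsf P(\theta_r=T_x).
$$

Distinct levels have distinct hitting times, so $\sum_x w_x(r)=\mathsf P(\theta_r<\infty)$. Raising $r_x$ cannot increase $w_y$ for $y\ne x$. Each $w_x$ is continuous on $[0,\infty]^S$, since if $r^k\to r$, then $\theta_{r^k}=\theta_r$ for large $k$ on the almost sure event that $T_y\ne r_y$ for all $y\in S$. Hence the set

$$
Q=\{r\in[0,\infty]^S\mid w_x(r)\le\mu(\{x\})\text{ for all }x\in S\}
$$

is compact, and it contains $0$. Choose $r\in Q$ maximising $\sum_x\arctan r_x$.

Suppose that $w_x(r)<\mu(\{x\})$ for some $x$. Then $\mathsf P(\theta_r<\infty)<1$, which forces $r_x<\infty$. A small increase of $r_x$ keeps us in $Q$, contradicting maximality. Thus $B_{\theta_r}\sim\mu$.

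With $\min\varnothing=+\infty$ and $\max\varnothing=-\infty$, put

$$
b(t)=\min\{x\in S\mid x>0,\ t\le r_x\},\qquad c(t)=\max\{x\in S\mid x<0,\ t\le r_x\}.
$$

These functions are left-continuous, with $b$ increasing and $c$ decreasing. If $B_t\ge b(t)=x$, then $T_x\le t\le r_x$, so $\theta_r\le t$. Conversely, if $x\in S$ is positive and $T_x\le r_x$, then $B_{T_x}\ge b(T_x)$. Arguing likewise for $c$ gives $\tau_{b,c}=\theta_r$. In particular, $B$ is stopped on its first visit to the level at which it is stopped.

**2. Contact implies crossing.** For any left-continuous increasing $b$ with values in $[0,\infty]$ and any left-continuous decreasing $c$ with values in $[-\infty,0]$, we have

$$
\tau_{b,c}=\sigma_{b,c}\quad\text{a.s.}\tag{2.1}
$$

Indeed, for rational $0<p<q$ write

$$
M_{p,q}:=\sup_{p\le t\le q}\big(B_t-b(t)\big)=B_p+\sup_{p\le t\le q}\big(B_t-B_p-b(t)\big).
$$

The last supremum, which may be $-\infty$, is independent of $B_p$, and the law of $B_p$ has no atoms. So almost surely no $M_{p,q}$ vanishes. On this event, $B_t\ge b(t)$ implies $M_{p,q}>0$ whenever $p<t<q$, and hence $\sigma_b\le t$. The argument for $c$ is symmetric.

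**3. Passage to the limit.** For general $\mu$, let $\mu_n$ be its image under $x\mapsto\operatorname{sign}(x)\min(n,\lceil n|x|\rceil/n)$. Then $\mu_n$ has finite support in $\mathbb R\setminus\{0\}$, and $\mu_n\to\mu$ weakly. Part 1 gives $b_n,c_n$ and $\tau_n=\tau_{b_n,c_n}$ with $B_{\tau_n}\sim\mu_n$.

Pass to a subsequence along which $b_n(q)$ and $c_n(q)$ converge in $[-\infty,\infty]$ for each rational $q>0$, and define

$$
b(t)=\sup_{q<t}\lim_n b_n(q),\qquad c(t)=\inf_{q<t}\lim_n c_n(q),\qquad\tau=\tau_{b,c}.
$$

These functions are of the kind considered in Part 2. By monotonicity,

$$
\limsup_n b_n(s)\le b(t)\le\liminf_n b_n(t_n)\qquad\text{if }0<s<t\text{ and }t_n\to t,\tag{2.2}
$$

and symmetrically for $c$. We claim that almost every path has the following property:

$$
\text{along any subsequence on which }B_{\tau_n}\to x\in\mathbb R\setminus\{0\},\text{ we have }\tau_n\to\tau<\infty.\tag{2.3}
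$$

Take such a subsequence, with $x>0$ say, and let $a$ bound $|B_{\tau_n}|$ along it. The last sentence of Part 1 gives $\tau_n\le T_a\vee T_{-a}<\infty$. Let $t$ be any limit point of these $\tau_n$. Then $B_t=x$, so $t>0$. Since $B_{\tau_n}\ge b_n(\tau_n)$ for large $n$, the second inequality in (2.2) gives $B_t\ge b(t)$. Thus $t\ge\tau$.

On the other hand, if $B_u>b(u)$ for some $u>0$, then $B_s>b(u)$ for some $s\in(0,u)$. The first inequality in (2.2) gives $\tau_n\le s$ for large $n$, so $t\le u$. The same holds if $B_u<c(u)$. Thus $t\le\sigma_{b,c}$, and (2.3) follows from (2.1).

Now let $f\ge0$ be continuous with compact support in $\mathbb R\setminus\{0\}$. By (2.3),

$$
\limsup_n f(B_{\tau_n})\le f(B_\tau)\,I(\tau<\infty)\quad\text{a.s.}
$$

Indeed, if the left side is positive, it is attained along a subsequence on which $B_{\tau_n}$ converges in the support of $f$. As $f$ is bounded, Fatou's lemma yields

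$$
\int f\,d\mu=\lim_n\mathsf E f(B_{\tau_n})\le\mathsf E\big[f(B_\tau)\,I(\tau<\infty)\big].
$$

The measure $\nu=\mathsf P(\tau<\infty,\ B_\tau\in\cdot\,)$ therefore dominates $\mu$ on $\mathbb R\setminus\{0\}$. But $\mu(\mathbb R\setminus\{0\})=1\ge\nu(\mathbb R)$. Hence $\nu=\mu$, that is, $B_\tau\sim\mu$.

**4. Values of the boundaries.** Since $\mu(\{0\})=0$, we have $\tau>0$ almost surely. As $B$ takes both signs immediately, monotonicity forces $c<0<b$ everywhere. Moreover,

$$
\mathsf P(\tau>t)>0\qquad\text{for all }t>0.\tag{2.4}
$$

To see this, choose $s\in(0,t)$ with $\mathsf P(\tau>s)>0$. On $\{\tau>s\}$ we have $B_s\in(c(s),b(s))$, and with positive conditional probability $B$ stays in this interval during $[s,t+1]$.

If $b(t)$ and $c(t)$ were both infinite, then $\tau=\infty$ on $\{\tau>t\}$, which is impossible by (2.4). Finally, if $\operatorname{supp}(\mu)\subseteq\mathbb R_+$, then every $c_n$ is identically $-\infty$, and so is $c$. The case of $\mathbb R_-$ is symmetric. ∎

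**Remark 2.** The proof also gives convergence of the approximations. For $\varepsilon>0$ and $f\le1$ as above, (2.3) shows that $f(B_{\tau_n})I(|\tau_n-\tau|>\varepsilon)\to0$ almost surely. Hence $\limsup_n\mathsf P(|\tau_n-\tau|>\varepsilon)\le1-\int f\,d\mu$, which can be made arbitrarily small. By Theorem 5 below the limit does not depend on the subsequence, so the whole sequence $\tau_n$ converges to $\tau$ in probability.

By a *recurrent diffusion* we mean a time-homogeneous strong Markov process $X$ on $\mathbb R$ with continuous paths such that $\mathsf P_x(T_y<\infty)=1$ for all $x,y$. We write $\mathsf P=\mathsf P_0$ and use two classical facts (see [3, Chapter II.1] and [10, Section 4.11]).

* **(D1)** Started at $x$, the process almost surely visits both $(x,\infty)$ and $(-\infty,x)$ at arbitrarily small times.
* **(D2)** The speed measure $m$ is finite on compact sets and positive on nonempty open intervals. Both $X$ and $X$ killed on leaving an open interval have strictly positive transition densities with respect to $m$ on their state spaces.

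**Corollary 3.** *Theorem 1 holds with any recurrent diffusion $X$ started at $0$ in place of $B$.*

**Proof.** The properties used in Part 4 follow from (D1) and (D2). Parts 1 and 3 apply unchanged once we know that hitting times have no atoms and that (2.1) holds.

**1. Hitting times.** Given $x\neq0$, choose $y$ strictly between $0$ and $x$ with $m(\{y\})=0$. Then $\mathsf P(T_y=t)\le\mathsf P(X_t=y)=0$ for every $t$. By the strong Markov property $T_x-T_y$ is independent of $T_y$, so $T_x$ has no atoms either.

**2. Contact implies crossing.** By symmetry it suffices to treat $b$. For $x\ge0$ set $\ell(x)=\sup\{t>0\mid b(t)\le x\}$, with $\sup\varnothing=0$. This is an increasing function with values in $[0,\infty]$. Let $D$ be a countable dense subset of $[0,\infty)$ containing $0$ and all discontinuities of $\ell$. By (D1) and the strong Markov property, almost surely

$$
y\in D\ \text{ and }\ T_y<\ell(y)\quad\Longrightarrow\quad\sigma_b\le T_y.\tag{2.5}
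$$

For $0<p\le q$ in $D$, write

$$
N_{p,q}:=\sup_{y\in D\cap[p,q]}\big(\ell(y)-T_y\big)=-T_p+\sup_{y\in D\cap[p,q]}\big(\ell(y)-(T_y-T_p)\big).
$$

The last supremum is independent of $T_p$, so almost surely no $N_{p,q}$ vanishes. Fix a path with these properties, and suppose that $X_t\ge b(t)=x$ for some $t>0$. Then $T_x\le t\le\ell(x)$, and we must show that $\sigma_b\le t$.

If $x\in D$, then $T_x<\ell(x)$, because $N_{x,x}\ne0$ when $x>0$ and $T_0=0$ when $x=0$. So (2.5) applies.

If $x\notin D$, then $\ell$ is continuous at $x$. Since $\ell(y)\le t$ for $y<x$, we get $\ell(x)=t$. Take $p,q\in D$ with $0<p<x<q$. Letting $y\uparrow x$ in $D$ shows that $N_{p,q}\ge0$, and so $N_{p,q}>0$. By (2.5), some $y\in D\cap[p,q]$ satisfies $\sigma_b\le T_y<\ell(y)\le\ell(q)$. Letting $q\downarrow x$ gives $\sigma_b\le t$. ∎

## 3. Minimality

We prove minimality in the sense of Monroe [14] next, because uniqueness will follow from it. From now on $X$ is a recurrent diffusion started at $0$, for instance $B$, and $\mu(\{0\})=0$.

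Call $(b,c)$ a *solution* if $b:(0,\infty)\to\mathbb R\cup\{+\infty\}$ is increasing, $c:(0,\infty)\to\mathbb R\cup\{-\infty\}$ is decreasing, both are left-continuous, and $X_\tau\sim\mu$ for $\tau=\tau_{b,c}$. The argument of Part 4 above shows that every solution satisfies $c<0<b$ and (2.4).

For a solution put $r(x)=\sup\{t>0\mid x\notin(c(t),b(t))\}$, with $\sup\varnothing=0$. By monotonicity and left-continuity, for $t>0$ we have $t\le r(x)$ if and only if $x\notin(c(t),b(t))$. Hence $r$ is upper semicontinuous, $r(0)=0$, and

$$
\tau=\inf\{t>0\mid t\le r(X_t)\},\qquad \tau\le r(X_\tau)\quad\text{a.s.}\tag{3.1}
$$

**Proposition 4 (Minimality).** *Let $(b,c)$ be a solution and $\tau=\tau_{b,c}$. If a random time $\rho\le\tau$ satisfies $X_\rho\sim\mu$, then $\rho=\tau$ almost surely.*

**Proof.** We have $\rho>0$ almost surely because $\mu(\{0\})=0$. On $\{\rho<\tau\}$, (3.1) therefore gives

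$$r(X_\rho)<\rho<\tau\le r(X_\tau).$$

So $\arctan r(X_\tau)-\arctan r(X_\rho)$ is positive on $\{\rho<\tau\}$ and zero elsewhere. Its mean is zero because $X_\rho\sim X_\tau$. ∎

## 4. Uniqueness

The next result includes the one-sided cases, in which one boundary is identically infinite.

**Theorem 5 (Uniqueness).** *There is exactly one solution $(b,c)$.*

**Proof.** Existence was shown in Section 2. We show that $\mu$ determines the stopping time, and that the stopping time determines the boundaries.

**1. The stopping time.** Take two solutions, with stopping times $\tau_1,\tau_2$ and functions $r_1,r_2$. Set $\rho=\tau_1\wedge\tau_2$ and $A=\{x\mid r_1(x)\ge r_2(x)\}$. By (3.1), almost surely $0<\rho\le(r_1\vee r_2)(X_\rho)$. If $X_\rho\in A$, this gives $\rho\le r_1(X_\rho)$, and so $\rho=\tau_1$. Similarly $\rho=\tau_2$ if $X_\rho\notin A$. Hence for every Borel set $C$,

$$
\mathsf P(X_\rho\in C)\le\mathsf P(X_{\tau_1}\in C\cap A)+\mathsf P(X_{\tau_2}\in C\setminus A)=\mu(C).
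$$

Both sides are probability measures, so $X_\rho\sim\mu$. Proposition 4 gives $\tau_1=\rho=\tau_2$ almost surely.

**2. The boundaries.** It remains to check that every solution satisfies

$$
b(t)=\operatorname{ess\,sup}X_{t\wedge\tau},\qquad c(t)=\operatorname{ess\,inf}X_{t\wedge\tau}\qquad(t>0).
$$

For $0<s<t\wedge\tau$ we have $X_s<b(s)\le b(t)$, so $X_{t\wedge\tau}\le b(t)$. Conversely, let $0<y<b(t)$, and use left-continuity to choose $s\in(0,t)$ with $b(s)>y$. By (2.4), (D2) and the Markov property at $s$, there is positive probability that $\tau>s$, that $X$ stays in $(c(s),b(s))$ during $[s,t]$, and that $X_t>y$. On this event $X_{t\wedge\tau}=X_t>y$. This proves the formula for $b$, and the one for $c$ is symmetric. ∎

## 5. Optimality

We finish with the extremal property of $\tau$. The dual functions are essentially those of [5, Section 5], but an inclusion of events replaces the martingale computation. Stopping times may refer to any filtration in which $X$ is strong Markov.

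**Theorem 6 (Optimality).** *Let $(b,c)$ be the solution and $\tau=\tau_{b,c}$. Then $\mathsf E(\tau\wedge K)\le\mathsf E(\rho\wedge K)$ for every $K>0$ and every stopping time $\rho$ with $X_\rho\sim\mu$.*

**Proof.** The set $R=\{(t,x)\mid0<t\le K\wedge r(x)\}$ is closed in $(0,\infty)\times\mathbb R$. For $t>0$ define

$$
H(t,x)=\mathsf P_x\big((t+s,X_s)\in R\text{ for some }s\ge0\big),\qquad G(x)=\int_0^K\big(1-H(s,x)\big)\,ds.
$$

Since $H(t,x)=0$ for $t>K$, we have

$$
G(x)+\int_0^\infty H(t+a,x)\,da-(K-t)^+=\int_0^{t\wedge K}\big(1-H(s,x)\big)\,ds\ge0.\tag{5.1}
$$

As $H=1$ on $R$, equality holds when $t\le r(x)$. By (3.1) it holds at $(\tau,X_\tau)$.

For $a>0$ the strong Markov property gives

$$
\mathsf E H(\rho+a,X_\rho)=\mathsf P\big((u+a,X_u)\in R\text{ for some }u\ge\rho\big),
$$

and likewise for $\tau$. Any $u\ge0$ with $(u+a,X_u)\in R$ satisfies $u<r(X_u)$. Then $u>0$ because $r(0)=0$, and so $u\ge\tau$ by (3.1). The event for $\rho$ is therefore contained in the event for $\tau$. Taking expectations in (5.1), we obtain

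$$
\begin{aligned}
\mathsf E(K-\rho)^+&\le\int G\,d\mu+\int_0^\infty\mathsf E H(\rho+a,X_\rho)\,da\\
&\le\int G\,d\mu+\int_0^\infty\mathsf E H(\tau+a,X_\tau)\,da=\mathsf E(K-\tau)^+.
\end{aligned}
$$

Since $t\wedge K=K-(K-t)^+$, the result follows. ∎
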